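\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{Approximating submodular $k$-partition via two Lagrangean minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Submodular $k$-partition asks for a division of an $n$-element set into $k$ non-empty parts of least total value under a non-negative submodular function. Chandrasekaran and Wang \cite{CW23} proved that the principal partition sequence based algorithm of Narayanan, Roy, and Patkar \cite{NRP96} has approximation factor $4/3-4/(9n+3)$ for monotone functions, $2-2/n$ for symmetric functions, and $2-2/(n+1)$ for posimodular functions. We give a short proof of these three bounds. It simplifies the known proof in two ways:
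\begin{enumerate}
\item The monotone bound is obtained as one non-negative combination of three elementary inequalities, with no case analysis and no auxiliary optimization problem. The same inequalities give the other two bounds.
\item The proofs of the monotone and posimodular bounds do not use the nested structure of the sequence. They apply to any two minimizers of a common Lagrangean whose sizes lie on either side of $k$. This yields a proof of $4/3$-approximability whose only outside ingredient is submodular function minimization.
\end{enumerate}
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $V$ be a set of $n$ elements and let $f:2^V\to\R_{\ge 0}$ be \emph{submodular}, that is, $f(X)+f(Y)\ge f(X\cap Y)+f(X\cup Y)$ for all $X,Y\subseteq V$. The cost of a partition $\cP$ of $V$ is $f(\cP):=\sum_{X\in\cP}f(X)$. Parts are always non-empty, and a \emph{$k$-partition} has exactly $k$ of them. In \emph{submodular $k$-partition}, we are given an evaluation oracle for $f$ and an integer $k\ge 2$, and we seek a cheapest $k$-partition. We write $\OPT$ for its cost.

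Three subfamilies will concern us. The function $f$ is
\begin{enumerate}
\item \emph{monotone} if $f(X)\le f(Y)$ whenever $X\subseteq Y$,
\item \emph{symmetric} if $f(X)=f(V-X)$ for all $X$, and
\item \emph{posimodular} if $f(X-Y)+f(Y-X)\le f(X)+f(Y)$ for all $X,Y$.
\end{enumerate}
The third family contains the first. It also contains the second, as one sees by applying submodularity to $V-X$ and $Y$.

Santiago \cite{San21} proved that polynomially many oracle queries cannot give a constant factor below $4/3$ for monotone functions, or below $2$ for symmetric functions. Chandrasekaran and Wang \cite{CW23} showed that a single algorithm, due to Narayanan, Roy, and Patkar \cite{NRP96}, matches these thresholds in all three families. Their main result is the factor $4/3$, which improved on the factor $2-2/k$ of greedy splitting \cite{ZNI05}.

\subsection{Our Results}
We reprove the three guarantees of \cite{CW23} for the same algorithm (Algorithm~\ref{alg:pps}) and with the same dependence on $n$:
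\begin{enumerate}
\item $4/3-4/(9n+3)$ for monotone functions (Theorem~\ref{thm:mono}),
\item $2-2/n$ for symmetric functions (Theorem~\ref{thm:sym}), and
\item $2-2/(n+1)$ for posimodular functions (Theorem~\ref{thm:posi}).
\end{enumerate}

The argument for $4/3$ runs as follows. Take partitions $\cL$ and $\cU$ that minimize $f(\cQ)-\lambda|\cQ|$ for the same $\lambda$, with $|\cL|\le k<|\cU|$, and write $k=(1-\theta)|\cL|+\theta|\cU|$. We can reach $k$ parts from above by merging parts of $\cU$, at cost at most $f(\cU)$. We can also reach $k$ parts from below by cutting cheap parts of $\cU$ out of $\cL$, at cost at most $f(\cL)+\theta f(\cU)$. The better outcome $\cP$ satisfies
\[
\OPT\ \ge\ (1-\theta)f(\cL)+\theta f(\cU)\ =\ (1-\theta)\bigl(f(\cL)+\theta f(\cU)\bigr)+\theta^2f(\cU)\ \ge\ (1-\theta+\theta^2)f(\cP)\ \ge\ \tfrac34 f(\cP).
\]
Averaging over one more part of $\cU$ gives the exact constant.

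This argument does not require $\cU$ to refine $\cL$. The only effect of the principal partition sequence is that the two outcomes coincide. So the first and third guarantees also hold for an algorithm that never computes the sequence, and we prove its correctness from scratch (Theorem~\ref{thm:free}).

\vspace{2mm}
\noindent\textbf{Organization.} Section~\ref{sec:alg} describes merging, splitting, and the algorithm of \cite{NRP96}. Section~\ref{sec:analysis} proves the three guarantees. Section~\ref{sec:free} removes the sequence and is not needed for the analysis of Algorithm~\ref{alg:pps}.

\subsection{Related work}
The principal partition sequence is due to Narayanan \cite{Na91}. It was applied to graph $k$-cut in \cite{NRP96}, and later, in Lagrangean form, by Barahona \cite{Bar00} and by Ravi and Sinha \cite{RS08}.

The closest work to ours is \cite{CW23}. Its proof for monotone functions first sets aside the case in which the sequence contains a $k$-partition. It then establishes two lower bounds on $\OPT$ and a preliminary factor of $2$. Finally, it solves a max--min problem in the ratio $f(\cL)/\OPT$ and estimates the resulting rational function. The posimodular case goes through a second calculation of this kind. B\'erczi, Chandrasekaran, Kir\'aly, and Szabo \cite{BCKS25} reuse that argument for partitions separating two terminals, and we know of no simpler one in the literature.

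For consecutive members of the sequence, the inequalities of our Lemma~\ref{lem:three} already appear in \cite{CW23}, and the first of them is the usual Lagrangean bound. Our contributions are the split of two partitions that need not be nested and the direct way of combining the inequalities. Together they dispense with the structure theorem, the separate case, the second lower bound, the preliminary factor, and the max--min problem. The symmetric case was already the shortest in \cite{CW23}, and there we only condense their calculation. The general idea of rounding two Lagrangean solutions that straddle a cardinality constraint is familiar from the work of Jain and Vazirani on $k$-median \cite{JV01}.

\section{Principal partition sequence based algorithm}\label{sec:alg}
We assume that $k<n$, since for $k=n$ there is only one feasible solution. We also assume that $f(\emptyset)=0$. This loses nothing in our three families. Posimodularity with $X=Y$ shows that $f-f(\emptyset)$ is non-negative, and this function lies in the same family as $f$. The subtraction does not affect the partitions chosen by our algorithms, and it lowers the cost of every $k$-partition by the same amount, so it can only increase approximation ratios. We will often use that a non-negative submodular function is \emph{subadditive}: $f(X\cup Y)\le f(X)+f(Y)$.

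For $\lambda\in\R$ and a partition $\cQ$ of $V$, let $g_\lambda(\cQ):=f(\cQ)-\lambda|\cQ|$. A \emph{bracket} is a pair $(\cL,\cU)$ of partitions of $V$ that minimize $g_\lambda$ for a common $\lambda$ and satisfy $|\cL|\le k<|\cU|$. Given a bracket, we write
\[
a:=k-|\cL|\ge 0,\qquad b:=|\cU|-k\ge 1,\qquad m:=a+b+1=|\cU|-|\cL|+1\le n.
\]
We turn a bracket into a $k$-partition in two ways.
\begin{itemize}
\item A \emph{merge} is obtained from $\cU$ by replacing any $b+1$ of its parts with their union.
\item A \emph{split} is specified by $m$ distinct parts $B_1,\dots,B_m$ of $\cU$ such that $f(B_1)\le\dots\le f(B_m)$ and $W:=B_1\cup\dots\cup B_a$ contains no part of $\cL$. It is the $k$-partition $\{B_1,\dots,B_a\}\cup\{X-W:X\in\cL\}$.
\end{itemize}
A \emph{rounding} of the bracket is a $k$-partition that costs no more than some merge and no more than some split.

A \emph{principal partition sequence} leads from $\{V\}$ to the partition into singletons. Each member arises from the previous one by dividing a single part, and every two consecutive members minimize $g_\lambda$ for a common $\lambda$. (The usual definition also records the values of $\lambda$, which we will not need.) For every submodular function, such a sequence exists and can be found in polynomial time \cite{Na91,NRP96}. This fact serves only to define the following algorithm.

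\begin{algorithm}[ht]
\caption{The algorithm of Narayanan, Roy, and Patkar}\label{alg:pps}
\begin{algorithmic}
\STATE Compute a principal partition sequence and take its consecutive members $\cL,\cU$ with $|\cL|\le k<|\cU|$.
\STATE Let $S$ be the part of $\cL$ that $\cU$ divides, and let $B_1,\dots,B_m$ be its pieces, with $f(B_1)\le\dots\le f(B_m)$.
\STATE Return $(\cL-\{S\})\cup\{B_1,\dots,B_a,\ B_{a+1}\cup\dots\cup B_m\}$.
\end{algorithmic}
\end{algorithm}

If the sequence contains a $k$-partition, then $a=0$ and that partition is returned, so this is exactly the algorithm analyzed in \cite{CW23}. The pair $(\cL,\cU)$ is a bracket. The output is the merge of $B_{a+1},\dots,B_m$, and it is also the split specified by $B_1,\dots,B_m$. Hence \emph{Algorithm~\ref{alg:pps} returns a rounding of a bracket}.

\section{Approximation factor analysis}\label{sec:analysis}
All three bounds come from one lemma. The remarks that close the subsections concern tightness and are not used in any proof.

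\begin{lemma}\label{lem:three}
Let $\cP$ be a rounding of a bracket $(\cL,\cU)$, let $B_1,\dots,B_m$ specify a split of cost at least $f(\cP)$, and put $t:=\sum_{j=1}^m f(B_j)\le f(\cU)$. Then
\begin{enumerate}[(i)]
\item $(m-1)\,\OPT\ge b\,f(\cL)+a\,f(\cU)$,
\item $f(\cU)\ge f(\cP)$, and
\item $m\,f(\cL)+\gamma at\ge m\,f(\cP)$, where $\gamma=1$ if $f$ is monotone and $\gamma=2$ if $f$ is posimodular.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $\cL$ and $\cU$ minimize $g_\lambda$, comparing them with an optimal $k$-partition gives $\OPT\ge f(\cL)+\lambda a$ and $\OPT\ge f(\cU)-\lambda b$. Add $b$ times the first inequality to $a$ times the second.

(ii) By subadditivity, every merge costs at most $f(\cU)$.

(iii) Let $h:=\sum_{j=1}^a f(B_j)$. These are the $a$ smallest of the $m$ terms of $t$, so $h\le at/m$. The split costs $h+\sum_{X\in\cL}f(X-W)$. If $f$ is monotone, this is at most $h+f(\cL)$, as required.

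If $f$ is posimodular, list the parts of $\cL$ as $X_1,X_2,\dots$ and put $W_i:=W-(X_1\cup\dots\cup X_i)$, with $W_0=W$. Posimodularity for $X_i$ and $W_{i-1}$ says that $f(X_i-W)\le f(X_i)+f(W_{i-1})-f(W_i)$. Summing over $i$ gives $\sum_{X\in\cL}f(X-W)\le f(\cL)+f(W)\le f(\cL)+h$. So the split costs at most $2h+f(\cL)$.
\end{proof}

\subsection{Monotone submodular functions}

\begin{theorem}\label{thm:mono}
If $f$ is non-negative, monotone, and submodular, then every rounding $\cP$ of a bracket, and in particular the output of Algorithm~\ref{alg:pps}, satisfies
\[
f(\cP)\le\frac{4n}{3n+1}\,\OPT=\left(\frac43-\frac{4}{9n+3}\right)\OPT.
\]
\end{theorem}
\begin{proof}
Apply part (i) of Lemma~\ref{lem:three}, and then parts (iii) and (ii) to the two resulting terms:
\begin{equation}\label{eq:main}
m(m-1)\,\OPT\ \ge\ b\bigl(m f(\cL)+a f(\cU)\bigr)+a(m-b)f(\cU)\ \ge\ \bigl(m(m-1)-ab\bigr)f(\cP).
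\end{equation}
Since $ab\le(a+b)^2/4=(m-1)^2/4$ and $m\le n$, we get $\OPT\ge\bigl(\frac34+\frac1{4m}\bigr)f(\cP)\ge\frac{3n+1}{4n}f(\cP)$.
\end{proof}

\begin{remark}
The bound was shown in \cite{CW23} to be tight for $n=3$ and as $n\to\infty$. A small change to their example attains it for every odd $n=2k-1$. Fix $C\subseteq V$ with $|C|=k$, let $\varphi(0):=0$ and $\varphi(j):=(j+1)/2$ for $j\ge1$, and put
\[
f(X):=\min\{k,\ \varphi(|X\cap C|)+|X-C|\}.
\]
As $\varphi$ is increasing and concave, $f$ is monotone and submodular. Every non-empty $X$ has $f(X)\ge(|X|+1)/2$, with equality for $V$ and for singletons. So $\{V\}$ followed by the partition into singletons is a principal partition sequence, with $\lambda=1/2$. Breaking ties badly, Algorithm~\ref{alg:pps} cuts off $k-1$ elements of $C$ and pays $(k-1)+k=n$. The partition into $C$ and singletons costs $(3n+1)/4$.
\end{remark}

\subsection{Symmetric submodular functions}

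\begin{theorem}\label{thm:sym}
If $f$ is non-negative, symmetric, and submodular, then the output $\cP$ of Algorithm~\ref{alg:pps} satisfies $f(\cP)\le(2-2/n)\,\OPT$.
\end{theorem}
\begin{proof}
Symmetry and subadditivity give $f(S)=f(V-S)\le f(\cL)-f(S)$. Hence the pieces of $S$ have total value $t=f(\cU)-f(\cL)+f(S)\le f(\cU)-f(\cL)/2$. Using Lemma~\ref{lem:three}(iii) with $\gamma=2$, then $b\ge1$, and then Lemma~\ref{lem:three}(i), we obtain
\[
m f(\cP)\ \le\ (b+1)f(\cL)+2a f(\cU)\ \le\ 2\bigl(b f(\cL)+a f(\cU)\bigr)\ \le\ 2(m-1)\,\OPT.
\]
The claim follows from $m\le n$.
\end{proof}

\begin{remark}
Ratios arbitrarily close to $2$ already occur for graph cut functions \cite{RS08}.
\end{remark}

\subsection{Posimodular submodular functions}

\begin{theorem}\label{thm:posi}
If $f$ is non-negative, posimodular, and submodular, then every rounding $\cP$ of a bracket, and in particular the output of Algorithm~\ref{alg:pps}, satisfies $f(\cP)\le\bigl(2-2/(n+1)\bigr)\OPT$.
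\end{theorem}
\begin{proof}
We use Lemma~\ref{lem:three} with $\gamma=2$. If $m<2b$, then parts (iii) and (i) give
\[
m f(\cP)\ \le\ 2b f(\cL)+2a f(\cU)\ \le\ 2(m-1)\,\OPT,
\]
so $f(\cP)\le(2-2/m)\OPT$, which suffices. If $m\ge2b$, then as in \eqref{eq:main},
\[
m(m-1)\,\OPT\ \ge\ b\bigl(m f(\cL)+2a f(\cU)\bigr)+a(m-2b)f(\cU)\ \ge\ \bigl(m(m-1)-2ab\bigr)f(\cP).
\]
Now $ab\le(m-1)^2/4$ and $m\le n$ give $\OPT\ge\bigl(\frac12+\frac1{2m}\bigr)f(\cP)\ge\frac{n+1}{2n}f(\cP)$.
\end{proof}

\begin{remark}
An example in \cite{CW23} shows that this bound is tight for $n=3$.
\end{remark}

\section{Approximation without the principal partition sequence}\label{sec:free}
Theorems~\ref{thm:mono} and~\ref{thm:posi} hold for every bracket, so we may use whichever one is easiest to find. The only result that we quote in this section is that a submodular function given by an evaluation oracle can be minimized in polynomial time \cite[Chapter~45]{Sch03}.

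\begin{algorithm}[ht]
\caption{Rounding an arbitrary bracket}\label{alg:free}
\begin{algorithmic}
\STATE Let $\cL:=\{V\}$ and $\cU:=\{\{v\}:v\in V\}$.
\LOOP
\STATE Choose $\lambda$ so that $g_\lambda(\cL)=g_\lambda(\cU)$, and find a minimizer $\cQ$ of $g_\lambda$.
\STATE If $g_\lambda(\cQ)=g_\lambda(\cL)$, then return the cheaper of a merge and a split of $(\cL,\cU)$.
\STATE Otherwise, replace $\cL$ by $\cQ$ if $|\cQ|\le k$, and replace $\cU$ by $\cQ$ if $|\cQ|>k$.
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:free}
Algorithm~\ref{alg:free} can be implemented in polynomial time using at most $n^2$ submodular function minimizations. Its approximation factor is at most $4/3-4/(9n+3)$ for monotone functions and at most $2-2/(n+1)$ for posimodular functions.
\end{theorem}

When the algorithm stops, $(\cL,\cU)$ is a bracket and the output is a rounding of it. So Theorem~\ref{thm:free} follows from Theorems~\ref{thm:mono} and~\ref{thm:posi} and the three lemmas below. The last two are standard, and we include their proofs for completeness. They are the greedy evaluation of a Dilworth truncation (see \cite[Chapter~48]{Sch03}) and the parametric search of Eisner and Severance \cite{ES76}.

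\begin{lemma}
Every bracket has a split, and one can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $B_m$ be a part of $\cU$ of largest value. Mark one element in each part of $\cL$, in such a way that $B_m$ receives a mark. At least $|\cU|-|\cL|=m-1$ parts of $\cU$ contain no mark. Take $m-1$ of them, in non-decreasing order of value, as $B_1,\dots,B_{m-1}$. Then $W$ contains no mark, and hence no part of $\cL$.
\end{proof}

\begin{lemma}
For every $\lambda$, a minimizer of $g_\lambda$ can be found with $n$ submodular function minimizations.
\end{lemma}
\begin{proof}
Let $V=\{v_1,\dots,v_n\}$ and $p(X):=f(X)-\lambda$. Writing $x(X):=\sum_{v\in X}x(v)$, define successively
\[
x(v_i):=\min\bigl\{p(X)-x(X-\{v_i\}):\ v_i\in X\subseteq\{v_1,\dots,v_i\}\bigr\}.
\]
Each step is one submodular minimization. Looking at the last element of $X$ shows that $x(X)\le p(X)$ for every non-empty $X$. Call $X$ tight if equality holds. The $n$ minimizers found above are tight and cover $V$. If two tight sets $X,Y$ intersect, then
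\[
p(X\cup Y)\le p(X)+p(Y)-p(X\cap Y)\le x(X)+x(Y)-x(X\cap Y)=x(X\cup Y),
\]
so their union is tight. Repeatedly uniting intersecting sets therefore gives a partition $\cQ$ into tight sets. It has $g_\lambda(\cQ)=x(V)$, while every partition $\cQ'$ has $g_\lambda(\cQ')=\sum_{X\in\cQ'}p(X)\ge x(V)$.
\end{proof}

\begin{lemma}
Algorithm~\ref{alg:free} stops within $n-1$ iterations.
\end{lemma}
\begin{proof}
At all times $|\cL|\le k<|\cU|$, and each of $\cL,\cU$ minimizes $g_\mu$ for some $\mu$ of its own. (For the initial pair, let $\mu\to-\infty$ and $\mu\to\infty$, respectively.) It suffices to show that $|\cL|<|\cQ|<|\cU|$ whenever $g_\lambda(\cQ)<g_\lambda(\cL)=g_\lambda(\cU)$, since then $|\cU|-|\cL|$ decreases.

Suppose that $|\cQ|\le|\cL|$, and write $|\cL|=\alpha|\cQ|+(1-\alpha)|\cU|$ with $0<\alpha\le1$. The quantity
\[
\alpha g_\mu(\cQ)+(1-\alpha)g_\mu(\cU)-g_\mu(\cL)
\]
does not depend on $\mu$. It is negative at $\mu=\lambda$ and non-negative at a value of $\mu$ for which $\cL$ is a minimizer, a contradiction. Exchanging the roles of $\cL$ and $\cU$ rules out $|\cQ|\ge|\cU|$.
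\end{proof}

\section{Conclusion}
The factor $4/3$ for monotone submodular $k$-partition is the loss incurred in rounding two Lagrangean minimizers, and it comes from the inequality $1-\theta+\theta^2\ge3/4$. The rounding uses only monotonicity and subadditivity. The full strength of submodularity is needed only to minimize the Lagrangean. Since no nested structure is required, it would be interesting to try the same rounding on constrained partitioning problems in which the Lagrangean can be minimized but its minimizers may cross.

\end{document}
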